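\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\rp}{\mathbb{RP}^1}
\newcommand{\Pol}{\mathcal{P}_n}
\newcommand{\Teich}{\mathcal{T}_n}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simple circular polygons]{Simple circular polygons with prescribed\\ angles and conformal moduli}
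\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C20, 51B10, 68R10}

\begin{abstract}
We determine which cyclic sequences of angles occur in Jordan curves made of circular arcs, answering a question of Eppstein, Frishberg and Osegueda. With four or more sides, the only obstructions are a long alternating run of cusps and one exceptional sequence of length four. We also prove a simultaneous uniformization theorem: if the angles satisfy explicit linear inequalities, then the conformal moduli of the interior and of the exterior can both be chosen at will. The inequalities mark exactly where the underlying moduli map ceases to be proper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the class of Jordan curves in the Riemann sphere $\cp$ that consist of finitely many circular arcs, together with their angles and conformal invariants. We fix $n\geq 3$ and read indices modulo $n$. A \emph{simple $n$--gon} is such a curve with $n$ sides. We write its interior angles as $\pi t_1,\dots,\pi t_n$, and refer to $t\in[0,2]^n$ as its \emph{angles} (see \S\ref{subsec:definitions} for precise definitions). The values $0$ and $2$ correspond to cusps.

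Since the sides are free to bend, the Gauss--Bonnet formula does not restrict $t$. The difficulty is to keep the sides from crossing. Eppstein, Frishberg and Osegueda proved in \cite[Theorem 6]{EFO23} that $t\in[0,2]^3$ is realized by a simple triangle if and only if
\begin{equation}\label{eq:triangle}
|1+t_j-t_{j+1}-t_{j+2}|<2\qquad\text{for } j=1,2,3.
\end{equation}
For $n\geq4$ they realized every $t\in[0,1]^n$, showed that $(0,2,\dots,0,2)$ cannot be realized, and left the general case open.

\begin{question}[{\cite[\S 6]{EFO23}}]
Which sequences of angles are realized by simple circular polygons, and how hard is it to find a realization?
\end{question}

Our first result settles this question.

\begin{introtheorem}\label{thm:angles}
Let $n\geq4$ and $t\in[0,2]^n$. There is a simple $n$--gon with angles $t$ if and only if neither of the following holds:
\begin{enumerate}
\item some $n-1$ cyclically consecutive entries of $t$ alternate between $0$ and $2$;
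\item $n=4$ and $t$ is a cyclic permutation of $(0,0,2,2)$.
\end{enumerate}
When the polygon exists, it can be constructed with $O(n)$ real operations.
\end{introtheorem}

Here arithmetic, comparisons, square roots and trigonometric functions count as single operations. Note that every $t\in(0,2)^n$ is realized as soon as $n\geq 4$, in contrast with \eqref{eq:triangle}.

The question arose in graph drawing. In a \emph{Lombardi drawing} the edges are circular arcs, equally spaced around each vertex (see \cite{DEGKN12}). A \emph{cactus} is a connected simple graph in which no edge lies on two cycles. It is shown in \cite{EFO23} that a cactus has a planar Lombardi drawing for the embeddings in which all cycles bound faces, and that some other embeddings have no such drawing. Theorem~\ref{thm:angles} allows us to treat every embedding.

\begin{introtheorem}\label{thm:cactus}
Let $G$ be a plane cactus, and assign positive angles to its corners, adding up to $2\pi$ at each vertex. Then $G$ has a crossing-free drawing by circular arcs with this embedding and these angles if and only if every $3$--cycle satisfies \eqref{eq:triangle}. In particular, one can decide in linear time whether a plane cactus has a planar Lombardi drawing.
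\end{introtheorem}

\subsection{Results on conformal moduli}
The inequalities \eqref{eq:triangle} do have an analogue for every $n$, but it governs a finer problem. Each side of a simple $n$--gon, its interior and its exterior, is a disk with $n$ marked boundary points. So the polygon has an \emph{interior modulus} $x$ and an \emph{exterior modulus} $y$ in the Teichm\"uller space $\Teich\cong\RR^{n-3}$ of such disks. Let $\Pol$ be the space of simple $n$--gons without cusps, up to M\"obius transformations. We have a natural map
$$
\Phi:\Pol\to(0,2)^n\times\Teich\times\Teich,\qquad P\mapsto(t,x,y),
$$
between manifolds of the same dimension $3n-6$.

For a corner $v\in\{0,2\}^n$ of the cube of angles, set
$$
d(v):=\#\{j \mid v_j=v_{j+1}\},\qquad w_v(t):=d(v)+\sum_{j=1}^n|t_j-v_j|.
$$
We call $t\in[0,2]^n$ \emph{admissible} if $w_v(t)>2$ for all $v$, \emph{critical} if $w_v(t)=2$ for some $v$, and \emph{supercritical} if $w_v(t)<2$ for some $v$. These cases are mutually exclusive (see Lemma~\ref{lem:chambers}). For $t\in(0,2)^n$, admissibility means that
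\begin{align*}
|t_1-t_2+\dots-t_n|&<n-2 &&\text{if $n$ is even},\\
|t_j-t_{j+1}+\dots+t_{j+n-1}-1|&<n-1\quad\text{for all $j$} &&\text{if $n$ is odd}.
\end{align*}
For $n=3$ admissibility is precisely \eqref{eq:triangle}, cusps included.

\begin{introtheorem}\label{thm:uniformization}
Let $t\in[0,2]^n$ be admissible. For all $x,y\in\Teich$ there is a simple $n$--gon with angles $t$, interior modulus $x$ and exterior modulus $y$.
\end{introtheorem}

This is a consequence of the following description of $\Phi$, which also explains where the inequalities come from.

\begin{introtheorem}\label{thm:degree}
The map $\Phi$ is proper over a neighborhood of $(t,x,y)$ if and only if $t$ is not critical. Its degree modulo $2$ equals $1$ over the admissible angles, and $0$ over the supercritical ones.
\end{introtheorem}

\subsubsection*{Outline of the proof of Theorem~\ref{thm:uniformization}}
Take a sequence of polygons whose angles and moduli converge. The interior and exterior Riemann maps are univalent, so their accessory parameters are bounded, and each map converges after its own M\"obius normalization. If the two normalizations stay close, an area count shows that the limiting polygon is simple. If they drift apart, all the sides of the interior limit pass through one point. Moving that point to infinity gives a Schwarz--Christoffel map, and the residue theorem forces $t$ to be critical. So $\Phi$ has a degree over the admissible angles. Finally, complex conjugation exchanges interior and exterior, and fixes only the round polygons. All other polygons cancel in pairs, so the degree is odd. \hfill$\square$

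\subsection{Relation to other work}

\subsubsection*{Angles}
Besides \eqref{eq:triangle}, we use three ideas from \cite{EFO23}: alternating cusps force nested circles, polygons can be glued by sending a vertex to infinity, and blocks of a cactus can be placed in disjoint sectors. There polygons are glued along cusps of angle $0$. We glue along angles close to $\pi$, which removes the restriction $t_j\leq1$.

\subsubsection*{Accessory parameters}
The Riemann map of a circular polygon solves a Schwarzian equation, which involves the angles, the prevertices and $n-3$ accessory parameters (see \cite[Chapter V, \S7]{Neh52}, \cite[\S4.10]{DT02}). Usually the polygon is given and the parameters are sought. A general choice of parameters gives a map which is not injective. Theorem~\ref{thm:uniformization} shows that an injective choice exists for admissible angles and arbitrary prevertices (see Corollary~\ref{cor:univalent}).

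\subsubsection*{Simultaneous uniformization and welding}
Theorem~\ref{thm:uniformization} is an analogue of the existence part of Bers' theorem \cite{Ber60}, in a setting where reflections in the sides need not generate a discrete group. Equivalently, it produces a polygon with given corners whose conformal welding sends $n$ given points to $n$ given points. The closest earlier work we know concerns $t=(1,\dots,1)$. Wang proved in \cite{Wan24} that a minimizer of the Loewner energy under such a welding constraint is a $C^{1,1}$ piecewise circular curve, and remarked that existence of a minimizer should follow by compactness. Curves with corners have infinite Loewner energy, and our argument is not variational.

\subsubsection*{Method}
Combining compactness with a topological argument is the classical continuity method, and our parity computation is a form of Borsuk's antipodal theorem \cite{Bor33}. Conditions on $\ell^1$--distances, and properness away from critical angles, play a similar role in the work of Mondello and Panov on spherical cone metrics \cite{MP16,MP19}.

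\subsubsection*{What is not proved}
We make no uniqueness claim in Theorem~\ref{thm:uniformization}. Moreover, when $n\geq4$ and $t$ is not admissible, we do not determine which pairs of moduli occur.

\subsection*{Outline of the paper}
Section~\ref{sec:basics} sets up the notation, proves that the exceptions in Theorem~\ref{thm:angles} are genuine, and describes $\Pol$. Section~\ref{sec:limits} contains the compactness result, Proposition~\ref{prop:compactness}. Theorems~\ref{thm:uniformization} and~\ref{thm:degree} are proved in Section~\ref{sec:uniformization}, and Theorems~\ref{thm:angles} and~\ref{thm:cactus} in Section~\ref{sec:angles}.

\section{Basics on circular polygons}\label{sec:basics}

This section gathers the definitions and the elementary geometric facts that are used later.

\subsection{Angles and moduli}\label{subsec:definitions}
Straight lines count as circles. An \emph{$n$--gon} $P$ consists of distinct \emph{vertices} $z_1,\dots,z_n\in\cp$ and \emph{sides} $e_1,\dots,e_n$, where $e_j$ is an embedded circular arc from $z_j$ to $z_{j+1}$. Consecutive sides may lie on the same circle. We say that $P$ is \emph{simple} if its sides form a Jordan curve. The \emph{interior} and the \emph{exterior} are then the complementary components on the left and on the right, and $\pi t_j$ is the angle of the interior at $z_j$. These notions are M\"obius invariant. Moving an exterior point to $\infty$ gives the planar arc-polygons of \cite{EFO23}.

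Let $\HH$ and $\HH^-$ be the upper and lower half-planes, with closures taken in $\cp$. We identify $\Teich$ with the convex set of $n$--tuples
$$
-1=x_1<0=x_2<x_3<\dots<x_n=1,
$$
and write $I_j$ for the open interval of $\rp$ from $x_j$ to $x_{j+1}$, so that $\infty\in I_n$. A simple $n$--gon has unique conformal maps $f$ from $\HH$ onto its interior and $g$ from $\HH^-$ onto its exterior such that
$$
f(x_j)=z_j=g(y_j)\quad\text{for all $j$,}\qquad\text{with } x,y\in\Teich.
$$
We call them the \emph{interior map} and the \emph{exterior map}. The tuples $x$ and $y$ are the two moduli.

The \emph{mirror image} $\overline P$ has vertices $\bar z_j$ and sides $\bar e_j$, in the same order. Its interior map is $z\mapsto\overline{g(\bar z)}$, so its angles are $2-t_j$ and its moduli are $(y,x)$.

\subsection{Cusps}
Let $P$ be simple. Denote by $C_j$ the oriented circle containing $e_j$, and by $L_j$ and $R_j$ the open disks on its left and on its right.

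\begin{lemma}\label{lem:cusp}
If $t_j=0$, then $\overline{R}_j\setminus\{z_j\}\subset L_{j-1}$ and $\overline{R}_{j-1}\setminus\{z_j\}\subset L_j$. If $t_j=2$, the same holds with $L$ and $R$ exchanged.
\end{lemma}
\begin{proof}
Let $t_j=0$. The circles $C_{j-1},C_j$ are tangent at $z_j$, and they are distinct because the sides do not overlap. The horn between the two sides lies in the interior, hence on the left of both. So each circle, with $z_j$ removed, lies on the left of the other. The connected set $\overline R_j\setminus\{z_j\}$ therefore misses $C_{j-1}$ and meets $L_{j-1}$, so it is contained in $L_{j-1}$. The other statements are symmetric.
\end{proof}

The first part of the next statement sharpens \cite[Corollary 13]{EFO23}.

\begin{proposition}\label{prop:obstructions}
No simple $n$--gon has $n-1$ consecutive angles alternating between $0$ and $2$. No simple quadrilateral has angles $(0,0,2,2)$.
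\end{proposition}
\begin{proof}
Up to relabelling and taking the mirror image, suppose that $(t_1,\dots,t_{n-1})=(0,2,0,\dots)$. Put $D_0:=L_n$, and for $1\leq j\leq n-1$ put $D_j:=R_j$ if $j$ is odd and $D_j:=L_j$ if $j$ is even. By Lemma~\ref{lem:cusp} we have $\overline D_j\setminus\{z_j\}\subset D_{j-1}$. Since $z_n\in C_{n-1}\setminus\{z_{n-1}\}$, we get $z_n\in D_{n-2}\subset\dots\subset D_0$. This is absurd, as $z_n$ lies on $C_n=\partial D_0$.

Now suppose $t=(0,0,2,2)$. Lemma~\ref{lem:cusp} gives
$$
z_4\in R_2,\qquad z_1\in L_2,\qquad z_2\in L_4,\qquad z_3\in R_4.
$$
So $C_2$ and $C_4$ cross, and $e_4$ contains the unique point $p$ where $C_4$ passes from $R_2$ to $L_2$. By antisymmetry of the sign of a crossing, $p$ is also the unique point where $C_2$ passes from $L_4$ to $R_4$. Hence $p\in e_2\cap e_4$, a contradiction.
\end{proof}

\subsection{Admissible angles}
Each function $w_v$ is affine on the cube $[0,2]^n$. We write $\|\cdot\|$ for the $\ell^1$--norm and $\mathbf 1=(1,\dots,1)$.

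\begin{lemma}\label{lem:chambers}
The set of admissible angles is convex, contains $\mathbf 1$, and is invariant under $t\mapsto2\cdot\mathbf 1-t$. If $w_v(t)<2$, then $d(v)\leq1$ and $w_{v'}(t)>2$ for every $v'\neq v$.
\end{lemma}
\begin{proof}
The first statement is clear, since $w_v(\mathbf 1)\geq n>2$. For the second, note that $d(v)\equiv n$ modulo $2$ for every $v$, and that $\|v-v'\|\geq2$.

If $n$ is odd, then $d(v)=1$ and $\|t-v\|<1$. Thus $\|t-v'\|>1$, while $d(v')\geq1$. If $n$ is even, then $d(v)=0$ and $\|t-v\|<2$. Thus $\|t-v'\|>0$, which is enough when $d(v')\geq2$. Otherwise $v'$ is the corner opposite to $v$, and $\|t-v'\|>2n-2$.
\end{proof}

\subsection{The space of simple polygons}\label{subsec:space}
We normalize $n$--gons by $(z_1,z_2,z_n)=(-1,0,1)$. An arc is determined by its endpoints and its initial tangent direction, which is arbitrary. So normalized $n$--gons form a smooth manifold of dimension $2(n-3)+n$. We identify $\Pol$ with the subset of simple ones with $t\in(0,2)^n$.

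\begin{lemma}\label{lem:space}
The set $\Pol$ is open in this manifold, and $\Phi$ is continuous. The map $\iota(P):=\overline P$ is a smooth involution of $\Pol$, and
$$
\Phi\circ\iota=\sigma\circ\Phi,\qquad\text{where }\ \sigma(t,x,y):=(2\cdot\mathbf 1-t,\,y,\,x).
$$
The fixed points of $\iota$ are the polygons $P_x$ with underlying curve $\rp$ and vertices $x\in\Teich$. They satisfy $\Phi(P_x)=(\mathbf 1,x,x)$.
\end{lemma}
\begin{proof}
In the absence of cusps, the two sides at a vertex leave it in different directions. So there is a small disk in which they meet only at that vertex, for all nearby polygons. Away from these disks, simplicity asks for certain compact arcs to be disjoint, which is an open condition.

The angles are clearly continuous. By Rad\'o's theorem \cite[Theorem 2.11]{Pom92}, if parametrized Jordan curves converge uniformly to a Jordan curve, then their Riemann maps, normalized at an interior point, converge uniformly on the closed disk. The limit is injective on the closed disk, so the preimages of the vertices converge. Hence the moduli are continuous.

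The equivariance was noted in \S\ref{subsec:definitions}. A fixed point of $\iota$ has real vertices and real tangent directions, so its underlying curve is $\rp$. The normalization fixes its orientation.
\end{proof}

\section{Limits of Schwarz maps}\label{sec:limits}

Here we study sequences of simple polygons with convergent angles and moduli, by means of the differential equation satisfied by their Riemann maps.

\subsection{Local theory at a prevertex}
Let $t\in[0,2]^n$, $x\in\Teich$ and $c\in\RR^n$ be such that
\begin{equation}\label{eq:Q}
Q(z):=\sum_{j=1}^n\left(\frac{1-t_j^2}{2(z-x_j)^2}+\frac{c_j}{z-x_j}\right)
\end{equation}
is $O(z^{-4})$ at infinity. A \emph{Schwarz map} with data $(t,x,c)$ is a locally injective meromorphic function $f$ on $\HH$ whose Schwarzian derivative $Sf=(f''/f')'-\frac12(f''/f')^2$ equals $Q$. Equivalently, $f$ is a ratio of independent solutions of
\begin{equation}\label{eq:ode}
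u''+\tfrac12Qu=0.
\end{equation}

It is classical that the interior map of a polygon in $\Pol$ with angles $t$ and interior modulus $x$ is a Schwarz map with data $(t,x,c)$, for some $c$ (see \cite[Chapter V, \S7]{Neh52}). Indeed $Sf$ extends by reflection. After moving a vertex to $\infty$ its two sides are straight, and the form of the pole follows from the local Schwarz--Christoffel formula. Passing to the mirror image, everything below applies also to exterior maps, with $2-t_j$ in place of $t_j$.

\begin{lemma}\label{lem:local}
Let $f$ be a Schwarz map with data $(t,x,c)$.
\begin{enumerate}
\item\label{item:extend} $f$ extends continuously to $\overline\HH$. Across each $I_j$ it extends as a locally injective meromorphic function, and $f(I_j)$ lies on a circle.
\item\label{item:power} If $t_j>0$ and $f(x_j)=0$, then $f(z)\sim A(z-x_j)^{t_j}$ and $f'(z)\sim At_j(z-x_j)^{t_j-1}$ as $z\to x_j$ in $\overline\HH$, for some $A\neq0$.
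\item\label{item:residue} As $z\to x_j$ in $\overline\HH$, the function $(z-x_j)f''/f'$ tends to $t_j-1$ if $f(x_j)\neq\infty$, and to $-t_j-1$ if $f(x_j)=\infty$.
\item\label{item:converge} Let $f_k$ be Schwarz maps whose data $(t^k,x^k,c^k)$ tend to $(t,x,c)$, and whose $2$--jets at a point of $\HH$ tend to that of $f$. Then $f_k\to f$ locally uniformly on $\overline\HH\setminus\{x_1,\dots,x_n\}$. Moreover $f_k\circ h_k\to f$ uniformly on $\rp$, for any homeomorphisms $h_k$ of $\rp$ that tend to the identity and send $x_j$ to $x_j^k$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along $I_j$ the equation \eqref{eq:ode} is regular with real coefficients (use the coordinate $1/z$ at infinity). So a M\"obius transform of $f$ is real there. This proves \eqref{item:extend} away from the points $x_j$. The first claim in \eqref{item:converge} is the continuous dependence of solutions on parameters.

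Fix $j$, translate $x_j$ to $0$, and write $s=t_j$. The Frobenius solution for the larger exponent is $u=z^{(1+s)/2}h(z)$, where $h$ is holomorphic, real on the real axis, and $h(0)=1$. The recursion for the coefficients of $h$ has denominators $m(m+s)\geq m^2$. Hence on a fixed disk $|z|\leq\delta<1$ the function $h$ is close to $1$ and depends continuously on the data, also at integer values of $s$. The function
$$
F(z):=\int_\delta^z\frac{d\zeta}{u(\zeta)^2}=\int_\delta^z\zeta^{-1-s}h(\zeta)^{-2}\,d\zeta
$$
is a ratio of independent solutions, so $f=B\circ F$ for a M\"obius transformation $B$. As $z\to0$ we have $F\sim-z^{-s}/s$ if $s>0$, and $F\sim\log z$ if $s=0$. Thus $f(z)\to B(\infty)$, and \eqref{item:extend} and \eqref{item:power} follow.

Next, $zF''/F'\to-1-s$ and $zF'/F\to-s$. If $B(\infty)=\infty$, then $f''/f'=F''/F'$. Otherwise $f''/f'=F''/F'-2F'/(F-b)$, where $b=B^{-1}(\infty)$ is finite. This gives \eqref{item:residue}.

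In the setting of \eqref{item:converge}, translate $x_j^k$ to $0$ and write $f_k=B_k\circ F_k$. Then $B_k\to B$. On each of the two real segments $0<\pm z\leq\delta$, the derivative $F_k'$ has constant argument and modulus at least $1/(2|z|)$. Therefore
$$
|F_k(z)|\geq\tfrac12\log(\delta/|z|)-|F_k(\pm\delta)|
$$
there, and the last term is bounded in $k$. So $f_k(z)$ is close to $B(\infty)$ for small real $z$ and large $k$, uniformly. The second claim in \eqref{item:converge} follows.
\end{proof}

\subsection{Compactness}
We can now prove the main technical result. The limiting angles are allowed to include cusps.

\begin{proposition}\label{prop:compactness}
Let $P_k\in\Pol$, and suppose that $\Phi(P_k)$ tends to $(t,x,y)\in[0,2]^n\times\Teich\times\Teich$, where $t$ is not critical. Then a subsequence converges, vertex by vertex and side by side, to a simple $n$--gon with angles $t$ and moduli $x,y$. The interior map of the limit is a Schwarz map with data $(t,x,c)$ for some $c$.
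\end{proposition}
\begin{proof}
We pass to subsequences freely. It is enough to find convergent M\"obius images of the $P_k$: since the limit has distinct vertices, the normalized polygons then converge too. Let $f_k$ and $g_k$ be the interior and exterior maps.

\smallskip\noindent\emph{Step 1: limits of the two maps.}
Replace $P_k$ by a M\"obius image so that $f_k$ has the $2$--jet of the identity at a fixed point of $\HH$. Since $f_k$ is injective, the Kraus--Nehari inequality \cite{Neh49} gives
$$
|Sf_k(z)|\leq\frac{3}{2(\Im z)^2}\qquad\text{on }\HH.
$$
Evaluate \eqref{eq:Q} at $n$ distinct points $\zeta_l\in\HH$. The Cauchy matrix $(1/(\zeta_l-x_j))$ is invertible, so the parameters $c^k$ are bounded. Hence $f_k$ converges, in the sense of Lemma~\ref{lem:local}\eqref{item:converge}, to a Schwarz map $f$ with data $(t,x,c)$. It is injective on $\HH$ by Hurwitz's theorem. In the same way there are M\"obius transformations $M_k$ such that $M_k^{-1}\circ g_k$ converges to a map $g$, which is injective on $\HH^-$ and has exponent $2-t_j$ at $y_j$.

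The $j$--th side of $P_k$ converges uniformly to the path $\gamma_j:=f|_{\overline I_j}$. This path moves strictly monotonically along a circle. It cannot make more than a full turn, for otherwise the nearby sides would do so as well. So $\gamma_j$ is injective, except that its two endpoints may coincide. The same holds for the boundary paths of $g$. By Hurwitz's theorem, each compact subset of $f(\HH)$ lies in the interior of $P_k$ for large $k$. Hence $f(\HH)$ is disjoint from all the $\gamma_j$.

\smallskip\noindent\emph{Step 2: the sequence $M_k$ is bounded.}
Suppose not. Then there are points $p,q$ such that $M_k\to p$ locally uniformly on $\cp\setminus\{q\}$. For each $j$, choose $b$ in the open interval from $y_j$ to $y_{j+1}$ with $g(b)\neq q$. For large $k$ the point $g_k(b)$ lies on the $j$--th side of $P_k$, and it tends to $p$. Therefore \emph{every path $\gamma_j$ passes through $p$}, possibly at an endpoint. In particular $p\notin f(\HH)$.

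Move $p$ to $\infty$. Then $f$ is holomorphic on $\HH$, and each $\gamma_j$ lies on a line. Define a corner $v$ by
$$
v_j:=2\ \text{ if } f(x_j)\neq\infty,\qquad v_j:=0\ \text{ if } f(x_j)=\infty.
$$
For $a\in\{0,2\}$ let $n_a$ be the number of indices with $v_j=a$, and $d_a$ the number with $v_j=v_{j+1}=a$. Then $d(v)=d_0+d_2$ and $n_0-n_2=d_0-d_2$. By Step 1, $f$ has exactly one pole in $I_j$ if $v_j=v_{j+1}=2$, and none otherwise.

After a real M\"obius change of $z$, we may assume that $z=\infty$ is neither one of the $x_j$ nor a pole of $f$. The function $N:=f''/f'$ is holomorphic on $\HH$. It is real on each $I_j$, since $\arg f'$ is locally constant there. So it extends by reflection, and by Lemma~\ref{lem:local}\eqref{item:residue} it is a rational function with at most simple poles. Its residue at $x_j$ is $t_j-1$ if $v_j=2$, and $-t_j-1$ if $v_j=0$. Its only other poles are the $d_2$ poles of $f$ in the intervals $I_j$, each with residue $-2$. Since $N\sim-2/z$ at infinity,
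$$
\sum_{v_j=2}(t_j-1)-\sum_{v_j=0}(t_j+1)-2d_2=-2.
$$
This can be rewritten as $\|t-v\|+(n_0-n_2)+2d_2=2$, that is, $w_v(t)=2$. So $t$ is critical, contrary to our assumption.

\smallskip\noindent\emph{Step 3: the limit is simple.}
By Step 2 we may assume $M_k\to M$. Replace $g$ by $M\circ g$, so that $g_k\to g$. By Hurwitz's theorem $f(\HH)$ and $g(\HH^-)$ are disjoint. The $j$--th boundary paths of $f$ and of $g$ are limits of the same arcs, so they have the same image and the same endpoints. Hence there is a bijection $a\mapsto a^*$ of $\rp$ with $g(a^*)=f(a)$ and $x_j^*=y_j$ for all $j$.

Let $s(a):=t_j$ if $a=x_j$, and $s(a):=1$ if $a$ is none of the $x_j$. We claim that, for each neighborhood $V$ of $a$, the set $f(V\cap\HH)$ has lower area density at least $s(a)/2$ at $f(a)$. We may assume $s=s(a)>0$ and $f(a)=0$. By Lemma~\ref{lem:local}\eqref{item:extend} and \eqref{item:power}, and by injectivity, the half-disk of radius $r$ at $a$ is mapped to a set of area
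$$
\iint|f'|^2=(1+o(1))\,\frac s2\,\pi|A|^2r^{2s}.
$$
This set lies in a disk of radius $(1+o(1))|A|r^s$ about $0$, which proves the claim. Likewise, the image under $g$ of a half-neighborhood of $a^*$ has lower density at least $(2-s(a))/2$ at the same point.

Suppose that $f(a)=f(b)$ for distinct $a,b\in\rp$. Small half-neighborhoods of $a,b,a^*,b^*$ have four pairwise disjoint images, whose lower densities at this point add up to at least $2$. This is impossible. So $f$ is injective on $\rp$, and the paths $\gamma_j$ form a simple $n$--gon.

The set $f(\HH)$ is open and closed in the complement of this curve, and lies on its left. So $f$ is the interior map, and similarly $g$ is the exterior map. The angles are $t$ by Lemma~\ref{lem:local}\eqref{item:power}, applied to $f$ when $t_j>0$ and to $g$ when $t_j=0$.
\end{proof}

\section{Simultaneous uniformization}\label{sec:uniformization}

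We now compute the degree of $\Phi$. Recall that a proper continuous map between manifolds of equal dimension, with connected target, has a degree modulo $2$ (see \cite{Eps66}). This degree is invariant under proper homotopies and under restriction to the preimage of a connected open set. It vanishes if the map is not onto, and it counts the preimages of any point over which the map is a local diffeomorphism.

\subsection{The mirror symmetry}
Let $U\subset(0,2)^n\times\Teich\times\Teich$ be the set of triples with admissible $t$. By Lemma~\ref{lem:chambers} it is open, convex and $\sigma$--invariant. By Proposition~\ref{prop:compactness}, the map $\Phi:\Phi^{-1}(U)\to U$ is proper.

\begin{proposition}\label{prop:odd}
The degree of $\Phi$ over $U$ is odd.
\end{proposition}
\begin{proof}
Fix $x^0\in\Teich$, and let $P_0:=P_{x^0}$ and $u_0:=(\mathbf 1,x^0,x^0)$. Near $P_0$ we use the coordinates
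$$
\alpha=(\Re z_3,\dots,\Re z_{n-1}),\qquad\beta=(\Im z_3,\dots,\Im z_{n-1},\varphi_1,\dots,\varphi_n),
$$
where $\varphi_j$ is the argument, close to $0$, of the initial tangent of $e_j$. On $U$ we use the affine coordinates
$$
\alpha=\tfrac12(x+y),\qquad\beta=\left(\tfrac12(x-y),\,t-\mathbf 1\right),
$$
omitting the three normalized entries of $x$ and $y$. Both involutions then read $(\alpha,\beta)\mapsto(\alpha,-\beta)$, and $\Phi(\alpha,0)=(\alpha,0)$ by Lemma~\ref{lem:space}.

Let $\psi$ be the map which is the identity in these coordinates. Let $\chi$ be an $\iota$--invariant cutoff function with values in $[0,1]$ and small compact support, equal to $1$ near $P_0$. Since $U$ is convex,
$$
\Psi:=(1-\chi)\Phi+\chi\psi
$$
takes values in $U$ and is properly homotopic to $\Phi$. It is equivariant, it is a local diffeomorphism at $P_0$, and it agrees with $\Phi$ on the fixed points of $\iota$. Therefore $\Psi^{-1}(u_0)=\{P_0\}\sqcup K$, where $K$ is compact, invariant, and contains no fixed point.

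Choose an invariant open neighborhood $W$ of $K$ on which $\iota$ acts freely. Taking $u_0$ as the origin, equivariant maps $W\to\RR^{3n-6}$ are the sections of a vector bundle over the manifold $W/\iota$. By smooth approximation and transversality, there is a small equivariant perturbation of $\Psi$, with compact support in $W$, which is a local diffeomorphism at every preimage of $u_0$ in $W$. These preimages are exchanged in pairs by $\iota$. The only other preimage is $P_0$, so the degree is odd.
\end{proof}

\subsection{Uniformization Theorems \ref{thm:uniformization} and \ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:uniformization}]
By Proposition~\ref{prop:odd} the image of $\Phi$ contains $U$. This proves the theorem when $t\in(0,2)^n$. For a general admissible $t$, the angles $t^k:=(1-\frac1k)t+\frac1k\mathbf 1$ are admissible and lie in the open cube. Choose $P_k$ with $\Phi(P_k)=(t^k,x,y)$ and apply Proposition~\ref{prop:compactness}.
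\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Proposition~\ref{prop:compactness}, $\Phi$ is proper over the open set where $t$ is not critical. The degree over the admissible angles is given by Proposition~\ref{prop:odd}.

By Lemma~\ref{lem:chambers}, the supercritical angles form a disjoint union of convex sets $\{w_v<2\}$, one for each corner $v$ with $d(v)\leq1$. Fix such a corner, and fix $x,y\in\Teich$. Suppose that $(t^k,x,y)$ lies in the image of $\Phi$ for a sequence $t^k\to v$. Since $v$ is not critical, Proposition~\ref{prop:compactness} yields a simple $n$--gon with angles $v$. But $v$ has $n-1$ consecutive alternating entries, which contradicts Proposition~\ref{prop:obstructions}. So $\Phi$ is not onto over $\{w_v<2\}$, and its degree there is $0$.

Finally let $t\in(0,2)^n$ be critical, say $w_v(t)=2$. Then $d(v)\leq1$, and no $w_{v'}(t)$ is smaller than $2$. Moving slightly from $t$ towards $\mathbf 1$ gives admissible angles, and moving slightly towards $v$ gives supercritical ones. So both degrees occur in every ball about $(t,x,y)$, and $\Phi$ cannot be proper over such a ball.
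\end{proof}

The last assertion of Proposition~\ref{prop:compactness} gives the following consequence for the Schwarzian equation.

\begin{corollary}\label{cor:univalent}
For every admissible $t$ and every $x\in\Teich$ there is $c\in\RR^n$ such that the Schwarz maps with data $(t,x,c)$ are injective on $\overline\HH$.
\end{corollary}

\begin{example}
The loss of compactness can be seen explicitly. Let $n=2m$ and $t=(a,b,\dots,a,b)$ with $a,b\in(0,2)$. We look for a polygon with vertices $z_1=1$ and $z_2=re^{\ii\pi/m}$, symmetric in the lines through $0$ and its vertices. The side $e_1$ must make angles $\pi a/2$ and $\pi b/2$ with the segments from its endpoints to $0$. Let $\omega$ be the angle at $z_1$ of the straight triangle $0,z_1,z_2$. An arc makes equal angles with its chord at both ends, so
$$
2\omega=\frac\pi2(a-b)+\pi-\frac\pi m.
$$
A triangle with this angle exists exactly when $0<\omega<\pi-\pi/m$, that is, when $m|a-b|<n-2$. This is the admissibility condition. The resulting polygon is simple, because a circle meets a line at most twice and so each side stays in its own sector. As $t$ approaches a critical value, $r$ tends to $0$ or $\infty$. By symmetry, both moduli remain equal to that of the regular $n$--gon.
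\end{example}

\section{Polygons with prescribed angles}\label{sec:angles}

In this last section we leave the moduli free. This allows us to build polygons out of triangles of very different sizes, and to reach angles which are not admissible.

\subsection{Splicing}
The basic operation replaces a vertex of one polygon by a small copy of another.

\begin{lemma}\label{lem:splice}
Let $s\in(0,2)\setminus\{1\}$. If there are simple polygons $P$ and $P'$ with angles $(t_1,\dots,t_r,s)$ and $(s,t_{r+1},\dots,t_n)$, then there is a simple polygon with angles $(t_1,\dots,t_n)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sector $0<\arg z<\pi s$, with boundary oriented so that $\Sigma$ is on the left. Since $s$ is not an integer, the two circles at a vertex of angle $s$ cross there and at one other point. For $P$, move the vertex to $\infty$ and the other crossing to $0$. For $P'$, move the vertex to $0$ and the other crossing to $\infty$. In both cases the two circles become lines through $0$. After rotating and scaling we may assume that, as oriented curves,
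$$
P=\partial\Sigma\ \text{ on }\{|z|\geq1/2\},\qquad P'=\partial\Sigma\ \text{ on }\{|z|\leq2\},
$$
with no other vertices in these regions.

The arcs $P\cap\{|z|\leq1\}$ and $P'\cap\{|z|\geq1\}$ meet only at their common endpoints, so they form a Jordan curve. At each of these two points, two pieces of the same line merge into a single side. The remaining vertices keep their angles and appear in the required order.
\end{proof}

We call a pair of consecutive entries $(t_j,t_{j+1})$ a \emph{switchback} if it is $(0,2)$ or $(2,0)$. We apply the same word to the corresponding side. The next lemma uses the existence of triangles satisfying \eqref{eq:triangle}, which is \cite[Theorem 6]{EFO23} and also the case $n=3$ of Theorem~\ref{thm:uniformization}.

\begin{lemma}\label{lem:ears}
Suppose that $(t_1,t_2)\in[0,2]^2$ is not a switchback. Then $(t_1,t_2,s)$ is realized by a simple triangle
\begin{enumerate}
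\item for all $s>1$ close to $1$, unless $(t_1,t_2)=(0,0)$;
\item for all $s<1$ close to $1$, unless $(t_1,t_2)=(2,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities \eqref{eq:triangle} amount to
$$
|s-1|<2-|t_1-t_2|\qquad\text{and}\qquad t_1+t_2-3<s<t_1+t_2+1,
$$
and $|t_1-t_2|<2$ by hypothesis.
\end{proof}

\subsection{Realization Theorems \ref{thm:angles} and \ref{thm:cactus}}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
The two exceptions cannot be realized, by Proposition~\ref{prop:obstructions}. For the converse, note that condition (1) says that all sides are switchbacks, except possibly two adjacent ones. When $n\geq4$, no three sides are pairwise adjacent. So (1) fails if and only if there are two non-adjacent sides $e,e'$ which are not switchbacks. We assume this, and that (2) fails, and we argue by induction on $n$. Relabel so that $e$ carries $(t_1,t_2)$.

Let $n=4$, so that $e'$ carries $(t_3,t_4)$. If neither pair is $(0,0)$, choose $s>1$ close to $1$. Otherwise neither pair is $(2,2)$, because (2) fails, and we choose $s<1$ close to $1$. By Lemma~\ref{lem:ears} there are simple triangles with angles $(t_1,t_2,s)$ and $(s,t_3,t_4)$. Lemma~\ref{lem:splice} gives the quadrilateral.

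Let $n\geq5$. By Lemma~\ref{lem:ears} there is a simple triangle with angles $(t_1,t_2,s)$ for some $s\in(0,2)\setminus\{1\}$. Consider the shorter sequence
$$
t':=(s,t_3,\dots,t_n).
$$
It does not satisfy (2), because $s\notin\{0,2\}$. For the same reason the two sides at $s$ are not switchbacks. The side $e'$ survives in $t'$ as a third side, and it is not adjacent to both of these. So $t'$ does not satisfy (1) either. By induction $t'$ is realized, and Lemma~\ref{lem:splice} realizes $t$.

It remains to count operations. The sides $e,e'$ are found in linear time. The last paragraph shows that at every later step we can keep $e'$, and take for $e$ one of the two sides at the newest vertex. Each value of $s$ is computed from the inequalities in the proof of Lemma~\ref{lem:ears}. Each triangle is explicit: its sides make the angles $\frac\pi2(1+t_j-t_{j+1}-t_{j+2})$ with the circle through its vertices \cite[\S3]{EFO23}.

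We perform the splicings in reverse order. We keep the current polygon fixed, and insert a M\"obius image of the next triangle in a round disk about one vertex. After the insertion this disk meets only three sides, and it contains the next vertex to be replaced. So the next disk can be chosen inside it by examining those three sides. Each of the $n-3$ splicings thus takes $O(1)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cactus}]
The corners of $G$ assign to each cycle a sequence of angles in $(0,2)$. The condition on $3$--cycles is necessary by \cite[Theorem 6]{EFO23}. Conversely, suppose it holds. Then every cycle can be drawn on its own with its angles, using Theorem~\ref{thm:angles} when its length is at least four.

We construct a drawing in $\cp$ by induction on the number of blocks of $G$, each of which is an edge or a cycle. Since $G$ is connected, it is enough to realize the angles and the cyclic order of the edges at each vertex. The outer face is selected at the end by a M\"obius transformation.

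Suppose there are at least two blocks. Root the tree of blocks at a block, and let $p$ be a cut vertex as far as possible from the root. The blocks at $p$, other than the parent block, contain no other cut vertex. By planarity, the edges of two different blocks do not interleave around $p$. So there is a block $B$ at $p$, other than the parent, whose one or two edges at $p$ are consecutive. Let $G'$ be obtained by deleting $B$ except for $p$, and merging the corners at $p$ accordingly. By induction $G'$ has a drawing.

Move $p$ to $\infty$ in the drawings of both $G'$ and $B$, so that the edges at $p$ become rays. Rotate the drawing of $B$ so that all rays have the prescribed directions. The angles are positive and the edges of $B$ are consecutive. Hence there are two closed sectors with apex $0$, meeting only at $0$, which contain the directions of the rays of $G'$ and of $B$ respectively. (A sector may be a single ray.) Each drawing stays within bounded distance of its sector.

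One of the two sectors has opening less than $\pi$. Translating it by a length $\ell$ along its bisector puts it at distance at least a constant times $\ell$ from the other sector. So for large $\ell$ the same translation makes the two drawings disjoint away from $\infty$. Translations do not change angles at $\infty$, so the union is the required drawing of $G$.

For a Lombardi drawing every corner at a vertex $p$ has angle $2\pi/\deg(p)$. The angles of all $3$--cycles can therefore be read off from the embedding, and \eqref{eq:triangle} can be checked, in linear time.
\end{proof}

\end{document}
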